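\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conditionA}{A\kern-1mm}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Negative moments of self-similar measures]
{Negative moments of self-similar measures with overlaps and the $L^q$-spectrum of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
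Consider a homogeneous self-similar measure on the line whose consecutive first-level intervals overlap. Under exponential separation, we determine its $L^q$-spectrum for every $q<0$. It is the minimum of an explicit affine function and of a pressure function carried by the points with a unique expansion. As an application, we obtain the spectrum on the whole real line of every Bernoulli convolution whose parameter is rational, or algebraic without exact overlaps, or outside a set of dimension zero. For such a base $\beta$ below the golden ratio, we also show that every interior point has $(2/\beta)^{n+o(n)}$ prefixes of length $n$ of $\beta$-expansions. The proofs rest on a construction of random expansions of asymptotically optimal cost, which does not use absolute continuity.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and objectives}

Fix a real number $\beta>1$, an integer $N\geq2$ and digits $0=t_1<\dots<t_N=\beta-1$. Write $\chi=\log\beta$, $I=[0,1]$ and $\A=\{1,\dots,N\}$. For a word $w=w_1\dots w_n\in\A^n$, put
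\[
t_w=\sum_{j=1}^n\beta^{n-j}t_{w_j},\qquad T_wx=\beta^nx-t_w,\qquad f_w=T_w^{-1}.
\]
Let $p=(p_i)_{i\in\A}$ be a probability vector with positive entries, and let $p_w=p_{w_1}\cdots p_{w_n}$. The associated self-similar measure is the probability measure $\mu$ on $I$ such that $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$. When $N=2$ and $p=(1/2,1/2)$, it is an affine copy of the Bernoulli convolution, the law of $\sum_n\pm\beta^{-n}$. We denote Shannon entropy by $H$ and relative entropy by $D(\cdot\|\cdot)$. The letter $c$ stands for positive constants which depend only on $\beta$, the digits and $p$, and whose values are unimportant.

For $q\in\mathbb R$, the $L^q$-spectrum of $\mu$ is defined by
\begin{equation}\label{def-tau}
\tau(q)=\liminf_{r\to0}\frac{\log S_q(r)}{\log r},\qquad S_q(r)=\sup\sum_j\mu(B(x_j,r))^q,
\end{equation}
where the supremum runs over families of disjoint closed balls of radius $r$ centred in the support of $\mu$. We work under two conditions.

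\begin{conditionA}
For $1\leq i<N$, we have $t_{i+1}-t_i<1$.
\end{conditionA}

\begin{conditionA}
There is an integer $b\geq1$ such that, for infinitely many $n$, we have $|t_u-t_v|\geq\beta^{-bn}$ for all distinct $u,v\in\A^n$.
\end{conditionA}

Condition \textbf{A1} says that consecutive intervals $I_i=f_i(I)$ overlap. It implies that $\beta<N$ and that the support of $\mu$ is $I$. Condition \textbf{A2} is the exponential separation condition of Hochman \cite{Hoc14}. For $N=2$, it holds for all $\beta\in(1,2)$ outside a set of packing dimension zero, and for every algebraic $\beta$ which is not a root of a nonzero polynomial with coefficients in $\{0,\pm1\}$; see \cite{Hoc14}. In particular, it holds for all rational $\beta\in(1,2)$.

The positive moments are well understood. Peres and Solomyak \cite{PS00} proved that \eqref{def-tau} is a limit when $q>0$. Under \textbf{A2}, Shmerkin \cite{Shm19} computed $\tau(q)$ for $q>1$, and Barral and Feng \cite{BF21} computed it for $0<q<1$. The dimension of $\mu$ was found by Hochman \cite{Hoc14} under \textbf{A2}, by Varj\'u \cite{Var19} for Bernoulli convolutions with transcendental parameter, and without any separation condition in the recent preprint \cite{OAI26}.

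Negative moments depend on \emph{lower} bounds for the mass of small balls, which these works do not provide. They have been studied mainly for systems of finite type or with the weak separation condition, such as Bernoulli convolutions with a Pisot parameter. We refer to Hu and Lau \cite{HL01}, Feng \cite{Fen05}, Feng and Lau \cite{FL09}, Hare, Hare and Shen \cite{HHS19} and Rutar \cite{Rut21}. Beyond this setting, Jordan, Shmerkin and Solomyak \cite{JSS11} used unique expansions to produce large sets of points with exceptional local dimension. To our knowledge, no formula for $\tau$ on the negative half-line has been published under \textbf{A2}, even for the Bernoulli convolution with $\beta=3/2$.

We have two objectives. The first is to compute $\tau(q)$ for all $q<0$ under \textbf{A1} and \textbf{A2}. The second is to deduce the complete spectrum of Bernoulli convolutions and the exact growth rate of the number of $\beta$-expansions.

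\subsection{The spectrum for negative $q$}

Two quantities enter the formula. The first is
\begin{equation}\label{def-alpha}
\alpha=1+\frac1\chi\min\big\{D(\hat p\|p):H(\hat p)\geq\chi\big\},
\end{equation}
where $\hat p$ ranges over the probability vectors on $\A$. Thus $\alpha=1$ if and only if $H(p)\geq\chi$.

To define the second, let $I_i^\circ$ be the interior of $I_i$ relative to $I$. By \textbf{A1}, these sets cover $I$. The sets $F_i=I\setminus\bigcup_{j\neq i}I_j^\circ$ are therefore disjoint compact intervals, some of which may be empty. For $x\in F_i$, put $i(x)=i$ and $Tx=T_ix$. Let $\U$ be the set of points at which all iterates of $T$ are defined. It is compact, contains $0$ and $1$, and differs by a countable set from the set of points with a unique expansion. The system $(\U,T)$ is conjugate to a subshift. Set
\begin{equation}\label{def-P}
P(q)=\max_\nu\Big\{h_\nu(T)+q\int\log p_{i(x)}\,\nu(dx)\Big\},
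\end{equation}
where $\nu$ ranges over the $T$-invariant probability measures on $\U$.

\begin{theorem}\label{Thm-main}
Assume \textbf{A1} and \textbf{A2}. Then, for every $q<0$,
\begin{equation}\label{main-formula}
\tau(q)=\min\Big\{q\alpha-1,\ -\frac{P(q)}{\chi}\Big\}.
\end{equation}
Moreover, the lower limit in \eqref{def-tau} is a limit if the weights $p_i$ are equal, or if the first term attains the minimum.
\end{theorem}

For systems of finite type, the spectrum has been expressed, under suitable hypotheses, as a minimum over the loop classes of a finite graph \cite{HHS19,Rut21}. There is no such graph under \textbf{A1} and \textbf{A2}. Theorem \ref{Thm-main} shows that two classes nevertheless suffice: the Lebesgue typical points and the points of $\U$.

Our approach is to bound $\mu(B(x,r))$ from below by choosing the digits of $x$ at random, as in the random $\beta$-transformation of Dajani and Kraaikamp \cite{DK03}. The main step, carried out in Section \ref{Sec-rules}, is to find a random choice which is almost optimal for Lebesgue typical $x$. We repeatedly improve a given choice by exploiting the small displacements created by digits of the remote past. Using the Berry--Esseen theorem to obtain flatness at small scales goes back to Hochman \cite{Hoc14}, and summing variances over separate stretches of digits is an idea of Kittle \cite{Kit24} and Kittle and Kogler \cite{KK24}. The amplification of small displacements resembles the exponential drift of Benoist and Quint \cite{BQ11}. The new ingredient is a coupling which turns this flatness into a gain of entropy while keeping the law of $x$ exactly uniform. In Section \ref{Sec-stat}, we pass from typical points to arbitrary points by means of a theorem of Jordan and Rapaport \cite{JR21}.

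\subsection{Applications}

For Bernoulli convolutions, Theorem \ref{Thm-main} and \cite{Shm19} give the whole spectrum.

\begin{theorem}\label{Thm-BC}
Let $N=2$, $p=(1/2,1/2)$ and $\beta\in(1,2)$. Assume \textbf{A2}. Then, for every $q\in\mathbb R$, the lower limit in \eqref{def-tau} is a limit, and
\[
\tau(q)=\min\Big\{q-1,\ q\,\frac{\log2}{\log\beta}-\dim_H\U\Big\}.
\]
\end{theorem}

The dimension of $\U$ is less than $1$, and it vanishes exactly when $\beta$ does not exceed the Komornik--Loreti constant $1.787\ldots$; see \cite{GS01,KKL17}. Hence $\tau$ has exactly one phase transition, at $q=-(1-\dim_H\U)\log\beta/\log(2/\beta)$. For $\beta=3/2$, we get $\tau(q)=\min\{q-1,\,q\log2/\log(3/2)\}$.

The next result concerns individual points. For $x\in I$, set
\[
\mathcal N_n(x)=\#\{w\in\A^n:T_wx\in I\},\qquad Z_n(x)=\sum_{w\in\A^n:\ T_wx\in I}p_w.
\]
Thus $\mathcal N_n(x)$ counts the prefixes of length $n$ of the expansions of $x$. By self-similarity,
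\begin{equation}\label{Z-mu}
Z_n(x)\leq\mu(B(x,\beta^{-n})).
\end{equation}

\begin{theorem}\label{Thm-point}
Assume \textbf{A1} and \textbf{A2}.

\noindent 1. If $\U=\{0,1\}$, then $\liminf_{n\to\infty}\frac1n\log Z_n(x)\geq-\alpha\chi$ for every $x\in(0,1)$.

\noindent 2. If $N=2$, $p=(1/2,1/2)$ and $\beta<(1+\sqrt5)/2$, then, for every $x\in(0,1)$,
\[
\lim_{n\to\infty}\frac1n\log\mathcal N_n(x)=\log\frac2\beta,\qquad
\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=1.
\]
\end{theorem}

Feng and Sidorov \cite{FS11} proved that $\mathcal N_n(x)$ grows exponentially in this range of $\beta$, and Kempton \cite{Kem13} related its growth at Lebesgue typical points to the absolute continuity of $\mu$. Condition \textbf{A2} cannot simply be dropped, since for Pisot numbers the typical growth rate is strictly less than $\log(2/\beta)$ \cite{FS11}. We do not know whether the absence of exact overlaps is sufficient. We also leave open whether \eqref{def-tau} is always a limit for unequal weights.

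\section{Random expansions of Lebesgue typical points}\label{Sec-rules}

In this section we construct random expansions whose average cost is close to $\alpha\chi$ per digit. From now on, \textbf{A1} and \textbf{A2} are in force.

\subsection{Preliminary statements}

Prefixing a word $w$ with the letter $1$ does not change $t_w$. By \textbf{A2}, the map $w\mapsto t_w$ is therefore injective on each $\A^n$. For the same reason, for each $m\geq1$ there are infinitely many multiples $\ell$ of $m$ such that
\begin{equation}\label{sep}
|t_u-t_v|\geq\beta^{-2b\ell}\quad\mbox{for all distinct }u,v\in\A^\ell.
\end{equation}

Fix $\rho\in(0,1/2)$ with $t_{i+1}-t_i<1-2\rho$ for all $i$. Put $K_n=[\rho\beta^{-n},1-\rho\beta^{-n}]$ and $K=K_0$. Since $\bigcup_if_i(K_n)=K_{n+1}$, each $y\in K_n$ admits a word $w\in\A^n$ with $T_wy\in K$. Set
\[
\Lambda=\max_i\log(1/p_i),\qquad\zeta=\rho/64,\qquad\sigma=\zeta/2,
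\]
and fix an integer $r_0$ with $\beta^{-r_0}\leq\sigma/4$. Every closed subinterval of $I$ of length at least $\sigma/2$ contains some $f_u(I)$ with $u\in\A^{r_0}$, namely any one which covers its midpoint.

An \emph{$m$-rule} is a Borel family $\kappa=(\kappa_y)_{y\in K_m}$, where $\kappa_y$ is a probability measure on $\{w\in\A^m:T_wy\in K\}$. Its entropy and its cost are
\[
H_\kappa(y)=H(\kappa_y),\qquad C_\kappa(y)=D(\kappa_y\|p^{\otimes m}).
\]
Both lie in $[0,m\Lambda]$. We call a pair $(a,h)$ \emph{attainable} if, for each $\delta>0$, there are $m$-rules with $m$ arbitrarily large such that
\begin{equation}\label{attain}
\frac1{|J|}\int_JC_\kappa(y)\,dy\leq m(a+\delta),\qquad\frac1{|J|}\int_JH_\kappa(y)\,dy\geq m(h-\delta)
\end{equation}
for every interval $J\subset[\delta,1-\delta]$ of length $|J|\geq\delta$.

\begin{proposition}\label{Prop-rule}
For every $a>\alpha\chi$, there exists $h>0$ such that $(a,h)$ is attainable.
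\end{proposition}

In the rest of this section, $\hat p$ is a probability vector with $H(\hat p)>\chi$, and
\[
\hat a=\chi+D(\hat p\|p),\qquad\hat h=H(\hat p)-\chi.
\]
Since $\log N>\chi$, mixing a minimizer in \eqref{def-alpha} with the uniform vector shows that $\hat a$ can be taken arbitrarily close to $\alpha\chi$.

\subsection{Concatenation of rules}\label{Sec-process}

Let $\kappa$ be an $m$-rule with $m>r_0$ and $B:=\beta^m\geq32$. Put $\omega=\rho/(4B)$, so that $\omega\leq\zeta/2$. Let $d_k$ be the integer power of $2$ such that
\[
\lambda_k:=B^kd_k\in(\rho/16,\rho/8].
\]
A \emph{$k$-cell} is a half-open dyadic interval of length $d_k$. It splits into $M_k=d_k/d_{k+1}\leq2B$ cells of the next generation.

We construct nested random $k$-cells $X_k$, with left endpoints $x_k$, and random words $W_k\in\A^{km}$, for $k\geq k_0$, in such a way that
\begin{equation}\label{invariant}
y_k:=T_{W_k}x_k\in[\rho/2,1-\rho/2].
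\end{equation}
The initial pair $(X_{k_0},W_{k_0})$ is any deterministic pair satisfying \eqref{invariant}. Let $\F_k$ be the $\sigma$-algebra generated by $(X_k,W_k)$. Given $\F_k$, we proceed as follows.
\begin{enumerate}
\item[(a)] Draw $\hat y$ uniformly from $[y_k,y_k+\omega]$.
\item[(b)] Draw $(z,v)\in[0,\lambda_k)\times\A^m$ from a law $R_{X_k}(\hat y,\cdot)$, specified below, for which $T_v(\hat y+z)\in K$ almost surely.
\item[(c)] Put $v_{k+1}=v$ and $W_{k+1}=W_kv$. Let $X_{k+1}$ be the $(k+1)$-cell containing $x_k+B^{-k}z$.
\end{enumerate}
We have $|y_{k+1}-T_v(\hat y+z)|\leq B\omega+\lambda_{k+1}\leq3\rho/8$, so \eqref{invariant} is preserved.

We now define $R_X$, assuming that the process has been constructed up to time $k$. The conditional density of $\hat y$ given $X_k=X$ is
\begin{equation}\label{def-g}
g_X(y)=\omega^{-1}\PP(y-\omega\leq y_k\leq y\mid X_k=X).
\end{equation}
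Put
\[
\gamma(X)=\max_{i\in\mathbb Z}\ \inf_{[i\sigma,(i+1)\sigma]}g_X,\qquad\theta(X)=\sigma\gamma(X)/4,
\]
and let $J_X$ be an interval $[i\sigma,(i+1)\sigma]$ which attains the maximum.

When $\gamma(X)>0$, we define a law $Q_X$ for $(\hat y,z,v)$. Cut $[0,\lambda_k)$ into equal intervals $E$ of length between $\sigma/4$ and $\sigma/2$. For each $E$, the interval $\bigcap_{z\in E}(J_X+z)$ lies in $I$ and has length at least $\sigma/2$. It thus contains $f_{u(E)}(I)$ for some $u(E)\in\A^{r_0}$. Draw $z$ uniformly from $[0,\lambda_k)$ and, independently, $v'$ from $\hat p^{\otimes(m-r_0)}$. With $E$ the interval containing $z$, set
\[
v=u(E)v',\qquad\hat y=f_v(1/2)-z.
\]
Given $E$ and $v'$, the point $\hat y$ is uniform on a subinterval of $J_X$ of length at least $\sigma/4$. Hence its density $q_X$ under $Q_X$ satisfies $\theta(X)q_X\leq g_X$, and
\begin{equation}\label{joint}
\theta(X)\,Q_X+\big(g_X-\theta(X)q_X\big)(\hat y)\,d\hat y\ \frac{dz}{\lambda_k}\ \kappa_{\hat y+z}(dv)
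\end{equation}
is a probability measure whose first marginal has density $g_X$. When $\gamma(X)=0$, the terms containing $\theta(X)$ are omitted.

Let $R_X(\hat y,\cdot)$ be the conditional law of $(z,v)$ given $\hat y$ under \eqref{joint}, extended measurably to all real $\hat y$. We call the step \emph{free} or \emph{ordinary} according as it comes from the first or the second term of \eqref{joint}. In both terms $z$ is uniform. Consequently, $X_n$ is uniformly distributed among the $n$-cells contained in $X_{k_0}$.

Set
\[
\theta_k=\EE\,\theta(X_k),\qquad
\mathsf h_k=H(X_{k+1},v_{k+1}\mid\F_k)-\log M_k,\qquad
\mathsf c_k=-\EE\log p_{v_{k+1}}-\mathsf h_k.
\]

\begin{lemma}\label{Lem-step}
\noindent 1. Suppose that, on every interval in $[\rho/4,1-\rho/4]$ of length at least $\rho/16$, the average of $C_\kappa$ is at most $ma'$ and that of $H_\kappa$ is at least $mh'$. Then
\[
\mathsf h_k\geq(1-\theta_k)mh'+\theta_k(m\hat h-c),\qquad
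\mathsf c_k\leq(1-\theta_k)ma'+\theta_k(m\hat a+c).
\]

\noindent 2. For $n>k_0$, there is an $(nm+r_0)$-rule whose entropy has average $\sum_{k=k_0}^{n-1}\mathsf h_k$ on $X_{k_0}$, and whose cost has average at most $\sum_{k=k_0}^{n-1}\mathsf c_k+(k_0m+r_0)\Lambda$ on $X_{k_0}$.

\noindent Both assertions remain true if $\theta(X)$ is replaced by $0$ in the construction.
\end{lemma}

\begin{proof}
To bound $\mathsf h_k$ from below, we condition in addition on $\hat y$ and on the type of the step. Given these and $X_k$, the pair $(z,v)$ is independent of $\F_k$.

In an ordinary step, $X_{k+1}$ has conditional entropy $\log M_k$. The remaining entropy of $v$ is at least the average of $H_\kappa$ on $[\hat y,\hat y+\lambda_k]$. The conditional mean of $-\log p_v$ is the average of $C_\kappa+H_\kappa$ on the same interval.

In a free step, the density of $\hat y$ given $v'$ is at most $4/\sigma$ and is carried by $J_X$. The mutual information of $v'$ and $\hat y$ is thus at most $\log4$, and $v$ has conditional entropy at least $(m-r_0)H(\hat p)-\log4$. The mean of $-\log p_v$ is at most $m(H(\hat p)+D(\hat p\|p))+r_0\Lambda$. Since $\log M_k\leq m\chi+\log2$, the first assertion follows.

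For $x\in X_{k_0}$, draw $W_n$ from its conditional law given $x\in X_n$. Then $T_{W_n}x\in K_{r_0}$, so we may append $r_0$ letters, determined by $x$ and $W_n$, which bring this point into $K$. This defines a rule on $X_{k_0}$, which we extend arbitrarily. As $X_n$ is uniform, its average entropy is
\[
H(W_n\mid X_n)=H(W_n,X_n)-\sum_{k=k_0}^{n-1}\log M_k=\sum_{k=k_0}^{n-1}\mathsf h_k.
\]
The cost is the mean of $-\log p_w$ minus the entropy, which gives the second assertion.
\end{proof}

\subsection{Frequency of the free steps}

The following lemma is the core of the argument. It is essential that its constant does not depend on $m$.

\begin{lemma}\label{Lem-free}
For every $h>0$, there exists $\theta_*\in(0,1)$, independent of $m$, $\kappa$ and the initial pair, such that, if $\mathsf h_k\geq mh/2$ for all $k\geq k_0$, then
\[
\liminf_{n\to\infty}\frac1n\sum_{k=k_0}^{n-1}\theta_k\geq\theta_*.
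\]
\end{lemma}

\begin{proof}
The proof has four steps.

\textit{Step 1. Variance at many scales.}
Let $\ell=Lm$ satisfy \eqref{sep}. For $i\geq k_0$, put $u=v_{i+1}\dots v_{i+L}$, and let $\mathcal H$ be generated by $\F_i$ and $X_{i+L}$. By the chain rule,
\[
H(u\mid\mathcal H)\geq\sum_{k=i}^{i+L-1}\mathsf h_k\geq h\ell/2.
\]
For integers $s\geq0$, set
\[
Y_s=\lfloor\beta^st_u\rfloor,\qquad V_L(i,s)=\EE\Var(\beta^st_u\mid\mathcal H,Y_s)\in[0,1].
\]
Since $y_{i+L}+t_u$ is $\mathcal H$-measurable, \eqref{invariant} gives $H(Y_0\mid\mathcal H)\leq\log2$. By \eqref{sep}, $Y_s$ determines $u$ when $s\geq2b\ell$.

An integer-valued variable $Y$ has entropy at most $\frac12\log(2\pi e(\Var Y+\frac1{12}))$; see \cite{CT06}. For every integer $j_0\geq1$, it follows that
\[
H(Y_{s+j_0}\mid\mathcal H,Y_s)\leq\tfrac12\log\big(2\pi e(2\beta^{2j_0}V_L(i,s)+1)\big)\leq\tfrac32+\beta^{2j_0}V_L(i,s).
\]
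Take $j_0=\lceil24b/h\rceil$ and sum over the multiples $s$ of $j_0$ in $[0,2b\ell]$. For large $\ell$, we get
\[
\sum_{s=0}^{2b\ell}V_L(i,s)\geq8bc_*\ell,\qquad
c_*:=\min\Big\{\frac12,\frac{h\beta^{-2j_0}}{32b}\Big\}.
\]
The terms with $s<c_*\ell$ contribute at most $c_*\ell+1$. Hence, for every $n>k_0$, there is $s=s(L,n)\in[c_*\ell,2b\ell]$ such that
\begin{equation}\label{good-scale}
\frac1{n-k_0}\sum_{i=k_0}^{n-1}V_L(i,s)\geq2c_*.
\end{equation}

\textit{Step 2. Choice of disjoint time intervals.}
Let $2\gamma_0$ be the minimum on $[-\zeta,\zeta]$ of the centred Gaussian densities with variance in $[c_*\zeta^2/4,2\zeta^2]$. This number does not depend on $m$. Choose an integer $e_0$ with
\begin{equation}\label{choice-e0}
\beta^{-e_0}\leq\zeta,\qquad\frac{4\beta^{-e_0}}{\zeta\sqrt{c_*}}\leq\gamma_0\omega,
\end{equation}
and let $M_*=\lceil\zeta^2\beta^{2(e_0+m)}\rceil$. Write $s(L,n)=mg+e$ with $e_0\leq e<e_0+m$. Then
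\[
c_*L-e_0-1\leq g\leq2bL.
\]
We can therefore fix $mM_*$ large values of $L$, independently of $n$, for which Step 1 applies, the intervals $[g,g+L)$ are disjoint, and
\begin{equation}\label{choice-g}
2M_*B^{-g}/\omega\leq c_*/2.
\end{equation}

For each $n$, at least $M_*$ of these values share the same $e$. Put $\ee=\beta^{-e}$ and keep $M=\lceil\zeta^2/\ee^2\rceil\leq M_*$ of them, with parameters $(L_j,s_j,g_j)$, $1\leq j\leq M$. Note that $\zeta^2\leq M\ee^2\leq2\zeta^2$. The numbers $g_j+L_j$ are bounded independently of $n$. By \eqref{good-scale}, for large $n$ there are at least $c_*n/2$ integers $k<n$ such that $k-g_j-L_j\geq k_0$ for all $j$ and
\begin{equation}\label{good-time}
\frac1M\sum_{j=1}^MV_{L_j}(k-g_j-L_j,s_j)\geq c_*.
\end{equation}
Fix such a $k$. It suffices to prove that $\theta_k\geq\gamma_0\sigma^2c_*/32$.

\textit{Step 3. Decoupling.}
Let $l_j=k-g_j$. The time intervals $(l_j-L_j,l_j]$ are disjoint. Let $u_j$ be the concatenation of the blocks $v_l$ in the $j$-th interval, and let $\xi_j=\beta^{s_j}t_{u_j}$. For $l\geq l_j$, the contribution of $u_j$ to $y_l=B^lx_l-t_{W_l}$ is $-B^{l-k}\ee\xi_j$.

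Let $\G_l$ be generated by $X_l$, by the blocks up to time $l$ which lie outside the $M$ intervals, and by the variables $\lfloor\xi_j\rfloor$ with $l_j\leq l$. We define a second law $\tP$ on the trajectories up to time $k$, by induction on time. Once it is defined up to time $l_j$, put
\[
D_j=\xi_j-\tE(\xi_j\mid\G_{l_j}).
\]
On atoms of zero $\tP$-measure we take the conditional expectation to be $\lfloor\xi_j\rfloor$. Thus $|D_j|\leq1$ on all trajectories. With $l_*=\max_jl_j$, set
\[
\tilde y_l=y_l+B^{l-k}\ee\sum_{j:\,l_j\leq l}D_j,\qquad
\Delta_l=\begin{cases}M_*B^{l-k},&l<l_*,\\ \zeta B^{l-k},&l_*\leq l<k.\end{cases}
\]
Under $\tP$, the step from time $l$ follows (b) and (c), with the same laws $R_X$ as before, but $\hat y$ is drawn uniformly from $[\tilde y_l+\Delta_l,\tilde y_l+\omega-\Delta_l]$. By \eqref{choice-g} and the choice of $\zeta$,
\[
\sum_{l<l_*}\frac{2\Delta_l}\omega\leq\frac{c_*}2\leq\frac14,\qquad
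\sum_{l_*\leq l<k}\frac{2\Delta_l}\omega\leq\frac{16\zeta}\rho=\frac14.
\]

If $|y_l-\tilde y_l|\leq\Delta_l$, the new interval is contained in $[y_l,y_l+\omega]$. Each transition probability of $\PP$ is then at least $1-2\Delta_l/\omega$ times that of $\tP$. With $S=\ee\sum_jD_j$, we obtain
\begin{equation}\label{domination}
\PP\geq(1-c_*/2)\,\tP\ \mbox{ on }\F_{l_*},\qquad
\PP\geq\tfrac12\tP\ \mbox{ on the event }\{|S|\leq\zeta\}.
\end{equation}

In $\tilde y_l$, each $\xi_j$ with $l_j\leq l$ has been replaced by a $\G_{l_j}$-measurable variable. Hence a transition probability of $\tP$ outside the $M$ intervals is $\G_k$-measurable. One inside the $j$-th interval depends only on $u_j$ and on the atom of $\G_{l_j}$. It follows that, under $\tP$ and given $\G_k$, the words $u_j$ are independent, and the law of $u_j$ is its conditional law given $\G_{l_j}$. In particular, the $D_j$ are conditionally independent and centred. Moreover, $\tilde y_k$ is $\G_k$-measurable and $y_k=\tilde y_k-S$.

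\textit{Step 4. Gaussian approximation.}
The $\sigma$-algebra $\G_{l_j}$ is contained in the one used to define $V_{L_j}(l_j-L_j,s_j)$. Therefore $\EE D_j^2\geq V_{L_j}(l_j-L_j,s_j)$. By \eqref{good-time} and the first part of \eqref{domination}, $M^{-1}\sum_j\tE D_j^2\geq c_*/2$. The event
\[
G=\Big\{\frac1M\sum_j\tE(D_j^2\mid\G_k)\geq\frac{c_*}4\Big\}
\]
thus satisfies $\tP(G)\geq c_*/4$.

Fix an atom $A\subset G$ of $\G_k$ with $\tP(A)>0$. Given $A$, the variable $S$ is a sum of independent centred variables bounded by $\ee$, and its variance lies in $[c_*\zeta^2/4,2\zeta^2]$. By the Berry--Esseen theorem, its distribution function is within $2\ee/(\zeta\sqrt{c_*})$ of the Gaussian one. By \eqref{choice-e0}, each subinterval of $[-\zeta,\zeta]$ of length $\omega$ has conditional probability at least $\gamma_0\omega$. Since $\omega\leq\zeta/2$, the second part of \eqref{domination} gives
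\[
\PP(A,\ y-\omega\leq y_k\leq y)\geq\tfrac12\gamma_0\omega\,\tP(A)\qquad\mbox{whenever }|y-\tilde y_k|\leq\zeta/2.
\]
This range of $y$ contains an interval $[i\sigma,(i+1)\sigma]$. By \eqref{invariant} that interval lies in $I$, so there are at most $1/\sigma$ possibilities for $i$. Sum over the atoms on which $X_k=X$ and choose the best $i$. By \eqref{def-g},
\[
\PP(X_k=X)\,\gamma(X)\geq\tfrac12\gamma_0\sigma\,\tP(G,\ X_k=X).
\]
Summing over $X$ yields $\theta_k\geq\gamma_0\sigma^2c_*/32$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-rule}}

We use Lemma \ref{Lem-step} in the following way. Given $\delta>0$, choose $k_0$ so large that $d_{k_0}$ is much smaller than $\delta^2/\Lambda$ and that all $k_0$-cells meeting $[\delta,1-\delta]$ lie in $K_{k_0m}$. Each of these finitely many cells is the first component of an initial pair. For a common large $n$, we glue the resulting rules together. An interval $J$ as in \eqref{attain} is a union of such cells, apart from two end pieces. The averages per digit of the glued rule on $J$ therefore satisfy the bounds which hold on the cells, up to an error $\delta/2$.

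\textit{Step 1. A first attainable pair.}
Fix $m>r_0$ with $\beta^m\geq32$, and let $\kappa_y$ be uniform on $\{w\in\A^m:T_wy\in K\}$. Each interval considered in Lemma \ref{Lem-step} contains some $f_u(I)$ with $u\in\A^{m-1}$. On the nondegenerate interval $f_u(f_1(K)\cap f_2(K))$, we have $H_\kappa\geq\log2$. The lemma thus applies with $a'=\Lambda$ and some $h'>0$. Taking $\theta=0$ in the construction, we see that $(\Lambda,h')$ is attainable.

\textit{Step 2. Improvement.}
Let $h=\min\{h',\hat h\}$, and let $\theta_*$ be given by Lemma \ref{Lem-free}. Suppose that $(a,h)$ is attainable and $a\geq\hat a$. Take a rule satisfying \eqref{attain} with a small $\delta_1$ in place of $\delta$ and with $m$ large. By Lemma \ref{Lem-step},
\[
\mathsf h_k\geq m(h-\delta_1)\geq mh/2,\qquad
\mathsf c_k\leq m\big(a-\theta_k(a-\hat a)+\delta_1\big).
\]
Lemma \ref{Lem-free} and the gluing above show that $(a-\theta_*(a-\hat a),h)$ is attainable.

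Neither $h$ nor $\theta_*$ changes in this operation. Iterating it from $\max\{\Lambda,\hat a\}$, we find that $(a,h)$ is attainable for every $a>\hat a$. Since $\hat a$ is arbitrarily close to $\alpha\chi$, the proposition follows. \qed

\section{Stationary measures of the random expansion}\label{Sec-stat}

In this section we turn a nearly optimal rule into a Markov chain on $I$, and we show that its ergodic stationary measures are of two kinds.

\subsection{The Markov chain}

Define
\[
\pi_i(y)=\frac{\operatorname{dist}(y,I\setminus I_i^\circ)}{\sum_j\operatorname{dist}(y,I\setminus I_j^\circ)},\qquad y\in I.
\]
These functions are Lipschitz, and $\pi_i>0$ exactly on $I_i^\circ$. Let $\pi^m_y$ be the law of the first $m$ letters chosen by the chain which starts at $y$ and moves from $y'$ to $T_iy'$ with probability $\pi_i(y')$.

Fix $a>\alpha\chi$ and a small $\delta>0$. By Proposition \ref{Prop-rule}, there is an $m$-rule $\kappa$ satisfying the first inequality of \eqref{attain}, with $B=\beta^m\geq1/\delta$. For $y\in[2\delta,1-2\delta]$, let $\bar\kappa_y$ be the average of $\kappa_{y+\eta}$ over $\eta\in[0,\rho/(2B)]$. Its words satisfy $T_wy\in[\rho/2,1-\rho]$.

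Let $\psi:I\to[0,1-\delta]$ be a $1/\delta$-Lipschitz function which equals $1-\delta$ on $[3\delta,1-3\delta]$ and vanishes outside $[2\delta,1-2\delta]$. Set
\[
\Pi_y=\psi(y)\bar\kappa_y+(1-\psi(y))\pi_y^m,\qquad C(y)=D(\Pi_y\|p^{\otimes m}),\qquad y\in I.
\]
In total variation, $\|\Pi_y-\Pi_{y'}\|\leq cB|y-y'|$. For $\bar\kappa$ this comes from the averaging, and for $\pi^m$ from coupling the letters one at a time. In particular, $C$ and $y\mapsto H(\Pi_y)$ are continuous.

From now on, $(y_l)_{l\geq0}$ denotes the Feller chain on $I$ in which $v_{l+1}$ is drawn from $\Pi_{y_l}$ and $y_{l+1}=T_{v_{l+1}}y_l$. We write $W_k=v_1\dots v_k$, and $\PP_y$, $\EE_y$ when $y_0=y$. Coupling the blocks one at a time gives
\begin{equation}\label{Lipschitz}
\|\PP_y(W_k\in\cdot)-\PP_{y'}(W_k\in\cdot)\|\le c\sum_{l<k}B^{l+1}|y-y'|\leq cB^k|y-y'|,
\end{equation}
where $c$ does not depend on $m$ or $\delta$, provided that $B\geq2$, as we assume.

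The law of $W_k$ under $\PP_x$ is carried by words with $T_wx\in I$. By Jensen's inequality and the chain rule for relative entropy,
\begin{equation}\label{Gibbs}
-\log Z_{km}(x)\leq D\big(\PP_x(W_k\in\cdot)\,\|\,p^{\otimes km}\big)=\sum_{l<k}\EE_xC(y_l).
\end{equation}

\subsection{A dichotomy for ergodic stationary measures}

For a stationary probability measure $\nu$ of the chain, let $\mathbf P_\nu$ be the law of $(v_l)_{l\geq1}$ when $y_0$ has law $\nu$. It is shift-invariant, and it is ergodic if $\nu$ is. Since $y_0=\lim_kf_{W_k}(0)$, its natural projection is $\nu$. Put
\[
\mathsf d(\nu)=h(\mathbf P_\nu)-\int H(\Pi_y)\,\nu(dy).
\]

We use two known results, applied to the system $(f_w)_{w\in\A^m}$, which is exponentially separated by \eqref{sep}. Let $\nu$ be ergodic. By Feng and Hu \cite[Theorem 2.8]{FH09}, $\nu$ is exact dimensional and
\[
m\chi\dim\nu=H(v_1\mid y_1)-H(v_1\mid y_0).
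\]
By the Markov property, $H(v_1\mid y_1)=H(v_1\mid v_2,v_3,\dots)=h(\mathbf P_\nu)$. By Jordan and Rapaport \cite{JR21}, the projection of any ergodic measure $\mathbf P$ has dimension $\min\{1,h(\mathbf P)/(m\chi)\}$. Together, these give
\begin{equation}\label{dimension}
\mathsf d(\nu)=m\chi\dim\nu=\min\{m\chi,h(\mathbf P_\nu)\}.
\end{equation}

\begin{proposition}\label{Prop-dicho}
Every ergodic stationary measure $\nu$ has one of the following properties.
\begin{enumerate}
\item[(i)] $\nu(\U)=1$, and $\mathsf d(\nu)-q\int C\,d\nu\leq mP(q)$ for all $q$.
\item[(ii)] $\mathsf d(\nu)=m\chi$ and $\int C\,d\nu\leq m(a+c\sqrt\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\int H(\Pi_y)\,\nu(dy)=0$. Since $\Pi_y\geq\delta\pi_y^m$, the law $\pi_y^m$ is a point mass for $\nu$-almost every $y$. Hence $\nu$ is carried by $\U$ and is $T^m$-invariant. Moreover, $\mathsf d(\nu)=h_\nu(T^m)$ and $C(y)=-\sum_{j<m}\log p_{i(T^jy)}$ almost everywhere. Applying \eqref{def-P} to the average of the images of $\nu$ under $T^j$, $0\leq j<m$, we get (i).

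Suppose next that $\int H(\Pi_y)\,\nu(dy)>0$. Then $\mathsf d(\nu)<h(\mathbf P_\nu)$, and \eqref{dimension} forces $\mathsf d(\nu)=m\chi$ and $\dim\nu=1$. It remains to bound the cost.

Let $\mathcal D_j$ be the partition into dyadic intervals of length $2^{-j}$. As $\nu$ is exact dimensional, $H(\nu,\mathcal D_j)=j\log2-o(j)$; see \cite{You82}. Thus, for each fixed $M$, the conditional entropy $H(\nu,\mathcal D_{j+M}\mid\mathcal D_j)$ tends to $M\log2$ along a set of $j$ of density one. Define $j(k)$ by
\[
B^k2^{-j(k)}\in[\sqrt\delta,2\sqrt\delta).
\]
The integers $j(k)$ form a set of positive density. Let $\nu^{(k)}$ be obtained by spreading the mass of $\nu$ uniformly on each interval of $\mathcal D_{j(k)}$. By Pinsker's inequality, for each $M$, the measures $\nu$ and $\nu^{(k)}$ are arbitrarily close in total variation on $\mathcal D_{j(k)+M}$ for suitable large $k$.

Put $\Phi_k(y)=\EE_yC(y_k)$. By \eqref{Lipschitz} and the continuity of $C$, the oscillation of $\Phi_k$ on the intervals of $\mathcal D_{j(k)+M}$ tends to $0$ as $M\to\infty$, uniformly in $k$. Stationarity therefore gives
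\begin{equation}\label{uniformized}
\int C\,d\nu=\int\Phi_k\,d\nu\leq\limsup_{k'\to\infty}\int\Phi_{k'}\,d\nu^{(k')}.
\end{equation}

Extend $C$ by $0$ outside $I$. If $y$ lies in an interval of $\mathcal D_{j(k)}$ with left endpoint $y^-$, then \eqref{Lipschitz} gives
\[
\Phi_k(y)\leq\sum_w\PP_{y^-}(W_k=w)\,C(T_wy)+cm\sqrt\delta.
\]
When $y$ is uniform on this interval, $T_wy$ is uniform on an interval $J$ of length at least $\sqrt\delta$. By convexity of relative entropy,
\[
C(y)\leq\frac{2B}\rho\int_0^{\rho/(2B)}C_\kappa(y+\eta)\,d\eta+\delta m\Lambda,\qquad y\in[3\delta,1-3\delta].
\]
The part of $J\cap I$ outside $[3\delta,1-3\delta]$ has length at most $6\delta$. By \eqref{attain}, the average of $C$ on $J$ is thus at most $m(a+c\sqrt\delta)$. Together with \eqref{uniformized}, this proves (ii).
\end{proof}

\section{Proof of Theorem \ref{Thm-main}}

Fix $q<0$. Shrinking the balls of a packing shows that $S_q(r)$ does not decrease as $r$ decreases.

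\subsection{Upper bound for the moment sums}

We keep the chain of Section \ref{Sec-stat}. Let $B^{-k}\leq r<B^{-k+1}$, and let $(x_j)$ be the centres of a packing which attains at least half of $S_q(r)$. Choose $y_0$ among the $x_j$ with probabilities proportional to $Z_{km}(x_j)^q$, and run the chain from $y_0$.

The centres are more than $B^{-k}$ apart, so $W_k$ determines $y_0$. Hence $H(y_0)=H(W_k)-H(W_k\mid y_0)$. With $\nu_k$ the average of the laws of $y_0,\dots,y_{k-1}$, we deduce from \eqref{Z-mu} and \eqref{Gibbs} that
\begin{align*}
\log\frac{S_q(r)}2&\leq\log\sum_jZ_{km}(x_j)^q=H(y_0)+q\,\EE\log Z_{km}(y_0)\\
&\leq H(W_k)-k\int\big(H(\Pi_y)+qC(y)\big)\,\nu_k(dy).
\end{align*}

Take a sequence $r\to0$ which realizes the lower limit in \eqref{def-tau}, and a subsequence along which $\nu_k\to\nu$ weakly. The measure $\nu$ is stationary. For each fixed $M$, the average over $l<k$ of the laws of $v_{l+1}\dots v_{l+M}$ converges to the corresponding marginal of $\mathbf P_\nu$. Subadditivity and concavity of entropy then give $\limsup H(W_k)/k\leq h(\mathbf P_\nu)$, as in Misiurewicz's proof of the variational principle \cite{Wal82}. Consequently,
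\[
-m\chi\,\tau(q)\leq\mathsf d(\nu)-q\int C\,d\nu.
\]
The right-hand side is the average of its values on the ergodic components of $\nu$. By Proposition \ref{Prop-dicho}, it is at most $m\max\{P(q),\ \chi-q(a+c\sqrt\delta)\}$. Letting $\delta\to0$ and $a\to\alpha\chi$, we obtain the inequality $\geq$ in \eqref{main-formula}.

\subsection{Contribution of the typical points}

Let $0<\ee<\chi$ and $\beta^{-n}\leq r<\beta^{-n+1}$. Take $\lfloor1/(3r)\rfloor$ disjoint balls of radius $r$ centred in $I$. We split the words of length $n$ according to their letter frequencies $\hat p$, using the method of types \cite{CT06}.

At most $(n+1)^Ne^{n(\chi-\ee)}$ words have $H(\hat p)<\chi-\ee$. Their intervals $f_w(I)$ meet $o(1/r)$ of the balls. The other words have total weight at most $(n+1)^Ne^{-nD_\ee}$, where
\[
D_\ee=\min\{D(\hat p\|p):H(\hat p)\geq\chi-\ee\}.
\]
By Markov's inequality, for small $r$ at least $1/(10r)$ of the balls have mass at most $10r(n+1)^Ne^{-nD_\ee}$. Since $D_\ee\to(\alpha-1)\chi$ as $\ee\to0$, we get
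\begin{equation}\label{lower-typical}
\limsup_{r\to0}\frac{\log S_q(r)}{\log r}\leq q\alpha-1.
\end{equation}

\subsection{Contribution of the unique expansions}

For $w\in\A^n$, let $F_w$ be the set of $x$ such that $T^{j-1}x\in F_{w_j}$ for $1\leq j\leq n$. These sets are disjoint intervals. The interior of $F_i$ does not meet $I_j$ for $j\neq i$. Hence the interior of $F_w$ does not meet $f_u(I)$ for $u\in\A^n\setminus\{w\}$, and its $\mu$-mass is at most $p_w$. For every $\eta>0$, this gives
\begin{equation}\label{lower-U}
S_q(\eta\beta^{-n}/3)\geq\sum_{w\in\A^n:\ |F_w|\geq\eta\beta^{-n}}p_w^q.
\end{equation}

Let $\nu$ be an ergodic measure which attains the maximum in \eqref{def-P}. For $x\in\U$, write $x|n$ for the first $n$ letters of its coding. We claim that there is $\eta>0$ such that, for $\nu$-almost every $x$,
\begin{equation}\label{large-cylinder}
|F_{x|n}|\geq\eta\beta^{-n}\quad\mbox{for infinitely many }n.
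\end{equation}

If $\nu$ has no atom, almost every $x$ is non-isolated in $\U$. For infinitely many $n$, the word $x|n$ then has two extensions in the language of $\U$. Thus $T^nF_{x|n}$ meets two different sets $F_i$, and we may take for $\eta$ the least distance $\eta_0$ between these sets.

Otherwise, $\nu$ is carried by a periodic orbit. The claim is clear for the fixed points $0$ and $1$, and for an orbit contained in the interiors of the $F_i$. In any other case, some point $x\notin\{0,1\}$ of the orbit is an endpoint of some $F_i$. Then $T_jx\in\{0,1\}$ for some $j\neq i$. Let $u$ be a period word of $x$, which begins with $i$. The distinct words $uj$ and $j1\dots1$ (or $jN\dots N$) of length $|u|+1$ send $x$ to the same point. This contradicts the injectivity of $w\mapsto t_w$, and \eqref{large-cylinder} is proved.

Let $\ee>0$. By the theorems of Birkhoff and of Shannon, McMillan and Breiman, for almost every $x$ and all large $n$,
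\[
p_{x|n}^q\geq\nu(F_{x|n})\,e^{n(P(q)-\ee)}.
\]
Let $E_n$ be the set where this inequality and that of \eqref{large-cylinder} both hold. Almost every point lies in infinitely many $E_n$. By the Borel--Cantelli lemma, $\nu(E_n)\geq n^{-2}$ for infinitely many $n$. For these $n$, \eqref{lower-U} yields
\[
S_q(\eta\beta^{-n}/3)\geq n^{-2}e^{n(P(q)-\ee)}.
\]
Therefore $\tau(q)\leq-P(q)/\chi$. With \eqref{lower-typical}, this completes the proof of \eqref{main-formula}.

\subsection{Existence of the limit}

If the first term in \eqref{main-formula} attains the minimum, the limit exists by \eqref{lower-typical}. Assume now that the weights are equal. Then $P(q)=h_\U-q\log N$, where $h_\U$ is the topological entropy of $(\U,T)$. It suffices to show that $S_q(\beta^{-n})\geq e^{nP(q)-o(n)}$ along all $n$.

If $h_\U=0$, this follows from \eqref{lower-U} with the word $1\dots1$. Suppose that $h_\U>0$. The language of $\U$ has $e^{nh_\U+o(n)}$ words of length $n$. Hence, for some $n'<n$, at least $e^{nh_\U-o(n)}$ of its words of length $n'$ have two extensions. Necessarily $n'=n-o(n)$. We conclude by applying \eqref{lower-U} to $n'$ with $\eta=\eta_0$, and using the monotonicity of $S_q$. \qed

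\section{Proof of Theorems \ref{Thm-BC} and \ref{Thm-point}}

For $N=2$, $p=(1/2,1/2)$ and $\beta\in(1,2)$, condition \textbf{A1} holds and $\alpha=1$. Under \textbf{A2}, Shmerkin's theorem \cite{Shm19} states that $\tau(q)=q-1$ for all $q>1$. It implies that, for each $\ee>0$, there is $c_\ee$ such that
\begin{equation}\label{Frostman}
\mu(B(x,r))\leq c_\ee r^{1-\ee},\qquad x\in I,\ r>0.
\end{equation}

\subsection{Proof of Theorem \ref{Thm-BC}}

The coding identifies $\U$, in a bi-Lipschitz way, with a subshift endowed with the metric of ratio $1/\beta$. Hence $\dim_H\U=h_\U/\chi$, and the case $q<0$ follows from Theorem \ref{Thm-main}.

For $q>0$ the limit exists by \cite{PS00}, and for $q=0$ it exists and equals $-1$ because the support of $\mu$ is $I$. Since $\tau$ is concave and equals $q-1$ at $0$ and on $(1,\infty)$, it equals $q-1$ on $[0,\infty)$. On this half-line, the second term of the minimum is at least $q-1$. \qed

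\subsection{Proof of Theorem \ref{Thm-point}}

Run the chain of Section \ref{Sec-stat} from $x\in(0,1)$. Let $\nu_k$ be the average of the laws of $y_0,\dots,y_{k-1}$, and let $\nu$ be a weak limit point of $(\nu_k)$. We first show that $\nu(\{0,1\})=0$.

Let $\ee<\rho/2$ and suppose that $y_k\leq\ee$, with $k$ so large that $B^kx>\ee$. Then $W_k$ contains a letter $i\neq1$. Suppose that the last such letter is followed by $j$ letters $1$. It sends the current point into $[0,\ee\beta^{-j}]$, and the block containing it ends at a point of $[0,\ee]$. This block was therefore drawn from $\pi^m$, and not from $\bar\kappa$. Since $\pi_i(y)\leq c\,T_iy$ for $y\in I_i$ and $i\neq1$, we obtain
\[
\PP_x(y_k\leq\ee)\leq c\sum_{j\geq0}\ee\beta^{-j}.
\]
Thus $\nu(\{0\})=0$, and in the same way $\nu(\{1\})=0$.

If $\U=\{0,1\}$, almost every ergodic component of $\nu$ has property (ii) of Proposition \ref{Prop-dicho}. By \eqref{Gibbs} and the monotonicity of $Z_n(x)$ in $n$,
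\[
\liminf_{n\to\infty}\frac1n\log Z_n(x)\geq-a-c\sqrt\delta.
\]
Letting $\delta\to0$ and $a\to\alpha\chi$ proves the first assertion.

In the setting of the second assertion, $F_1=[0,(\beta-1)/\beta]$ and $F_2=[1/\beta,1]$. Since $\beta-1<1/\beta$, the set $TF_1=[0,\beta-1]$ does not meet $F_2$, and by symmetry $TF_2$ does not meet $F_1$. Hence $\U=\{0,1\}$. The first assertion, \eqref{Z-mu} and \eqref{Frostman} now give
\[
\beta^{-n-o(n)}\leq2^{-n}\mathcal N_n(x)=Z_n(x)\leq\mu(B(x,\beta^{-n}))\leq\beta^{-n+o(n)},
\]
from which both limits follow. \qed

\end{document}
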